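# Exact range of a productive bias in a mixed population of voters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the model of Dotsenko, Mejía-Monasterio and Oshanin, in which ordinary voters follow an external bias and contrarians resist it. Its behaviour was known analytically for very weak and very strong biases. We treat a large community in equilibrium at every bias and at all couplings for which the model is stable. We prove that the biases at which the preferential candidate wins form a single, possibly empty, interval, and we find its upper end in closed form. Within this interval the outcome has a single peak. We also find the exact coupling above which a weak bias loses. Just above this coupling the response is re-entrant: the candidate loses under a weak bias, wins under an intermediate one and loses again under a strong one. Finally, every abrupt change caused by an increase of the bias reduces the margin of the vote.

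**Key words:** negative response, contrarians, mean-field model, first-order transition, re-entrance

## 1. Introduction

A stronger drive does not always produce a stronger effect. The current in a semiconductor can drop as the voltage grows [1], and a particle pulled through a crowded medium can slow down when pulled harder [2, 3]. In such systems one wants to know how much drive is too much, and whether the response turns around only once.

Dotsenko, Mejía-Monasterio and Oshanin [4] found an effect of this kind in a model of elections. Ordinary voters, described by rigid spins, tend to follow an external bias. Contrarians, described by soft spins, tend to oppose it. Unlike the contrarians of Galam [5], they have no quarrel with other voters. It was shown in [4] that the linear response is positive if the coupling is weak and the contrarians are few, and that the outcome is negative for asymptotically large biases. The range in between was explored numerically. There the self-consistency equations may have several solutions, and one must decide which of them is the equilibrium.

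Related models with rigid spins only have a long history. They include the mean-field ferromagnet in a bimodal field [6], its application to group decisions [7], and the two-population system whose phase diagram was obtained by Külske and Le Ny [8]. Gallo and Contucci [9] proved the variational formula for general two-group couplings and bounded the number of local maxima, leaving the global phase diagram aside. More recently, Korbel, Dahdoul and Thurner [10] studied elections with two opposing campaigns. They derived the line on which a tie solves the mean-field equation, which is the counterpart of our equation (3.4), and mapped the hysteresis around it numerically. Sarkanych et al. [11] reported re-entrance as a function of temperature for two oppositely biased groups. These works do not cover the mixture of rigid and soft spins, and we know of no solution of the model of [4] at intermediate biases.

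Here we give such a solution. We show that the preferential candidate wins on exactly one interval of biases, if at all. When all voters are coupled equally, the upper end of this interval does not depend on the coupling. The weak-bias conclusion of [4] holds up to an explicit coupling and fails beyond it, where a re-entrant regime appears. The proofs rest on a comparison of opposite outcomes and on an identity obeyed by any two coexisting phases. The results are collected in the theorem of section 3.7 and made explicit in sections 4 and 5.

## 2. The model

A community of $N$ individuals contains $(1-\rho)N$ ordinary voters with opinions $s_i=\pm1$ and $\rho N$ contrarians with real opinions $\phi_j$, where $0<\rho<1$. As in [4], the a priori distribution of each $\phi_j$ is

$$
P(\phi)=\frac{1}{\sqrt{8\pi\sigma}}\left[e^{-(\phi-1)^2/2\sigma}+e^{-(\phi+1)^2/2\sigma}\right],\qquad \sigma>0 . \tag{2.1}
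$$

In units of the temperature, a configuration has the weight

$$
\prod_jP(\phi_j)\,\exp\Big[\frac{J}{2N}\Big(\sum_{i\ne k}s_is_k+\sum_{j\neq l}\phi_j\phi_l\Big)+\frac IN\sum_{i,j}s_i\phi_j+h\Big(\sum_is_i-\sum_j\phi_j\Big)\Big], \tag{2.2}
$$

where $h>0$ is the bias. The case A is $I=J>0$ and the case B is $I>J>0$. Our $\sigma$ and $I$ are denoted by $\sigma_\phi$ and $I_s$ in [4]. We put

$$
X=\frac1N\sum_is_i,\qquad Y=\frac1N\sum_j\phi_j,\qquad M=X+Y,\qquad D=X-Y .
$$

The outcome of the vote is $M$, and the preferential candidate wins when $M>0$. The quantity $D$ measures the disagreement between the groups.

We use the abbreviations $\varepsilon=\rho\sigma$, $b=1-2\rho$ and $c=I-J\geq0$. The responses of the two groups to a field $t$, in the absence of interactions, are

$$
f_1(t)=(1-\rho)\tanh t,\qquad f_2(t)=\rho\tanh t+\varepsilon t,
$$

and their susceptibilities are $\chi_k=f_k'$. Let $S_k(z)=\int_0^zf_k^{-1}$, with $S_1=+\infty$ for $|z|>1-\rho$, and define

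$$
\mathcal G=\mathcal U-S_1(X)-S_2(Y),\qquad \mathcal U=\tfrac J2(X^2+Y^2)+IXY+hD . \tag{2.3}
$$

We assume throughout that $J\varepsilon<1$. Otherwise $\mathcal G$ is unbounded above and the opinions of the contrarians run away as $N\to\infty$.

The limit $N\to\infty$ is standard. Up to a constant, the exponent in (2.2) is $N\mathcal U-\frac{J}{2N}\sum_j\phi_j^2$. Absorbing the last term into $P$ multiplies the peak positions and the variance in (2.1) by $(1+J\sigma/N)^{-1}$. Under the resulting product measure, $N^{-1}\ln\langle e^{N(uX+vY)}\rangle$ tends to the finite, smooth function $\int_0^uf_1+\int_0^vf_2$. By the Gärtner–Ellis theorem [12], $(X,Y)$ then obeys a large deviation principle with the rate $S_1+S_2$.

Varadhan's lemma [12] permits us to tilt this principle by $e^{N\mathcal U}$, provided that $\langle e^{\beta N\mathcal U}\rangle$ grows at most exponentially for some $\beta>1$. This holds when $\beta J\varepsilon<1$, because $X$ is bounded and $Y$ is a bounded variable plus a Gaussian one of variance at most $\varepsilon/N$. Hence, up to a probability exponentially small in $N$, the pair $(X,Y)$ lies in any given neighbourhood of the global maximisers of $\mathcal G$.

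We call these maximisers *equilibrium states*. A statement such as "$M>0$ at the bias $h$" refers to all of them. Since $S_1'$ diverges at the ends of its domain, they satisfy the self-consistency equations of [4]:

$$
X=f_1(u),\quad Y=f_2(v),\qquad u=JX+IY+h,\quad v=IX+JY-h . \tag{2.4}
$$

In particular,

$$
u+v=(I+J)M,\qquad u-v=2h-cD . \tag{2.5}
$$

## 3. General results for the cases A and B

### 3.1. Reduction to one variable

Let $t_k(w)$ solve $t_k+cf_k(t_k)=w$, and set $g_k(w)=f_k(t_k(w))$. Then

$$
g_k'=\frac{\chi_k}{1+c\chi_k},\qquad g_k''=\frac{\chi_k'}{(1+c\chi_k)^3},
$$

with the right-hand sides taken at $t_k$. Thus $g_k$ is odd, increasing, and strictly concave for $w>0$. In the case A we have $g_k=f_k$.

We write $\mathcal U=\frac I2M^2-\frac c2(X^2+Y^2)+hD$ and $\frac I2M^2=\max_x(xM-x^2/2I)$. Maximising first over $X$ and $Y$, we find that the equilibrium states correspond one-to-one to the global maximisers in $x$ of

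$$
\Psi(x,h)=-\frac{x^2}{2I}+\int_0^{x+h}g_1+\int_0^{x-h}g_2 . \tag{3.1}
$$

The correspondence is $x=IM$, $u=t_1(x+h)$, $v=t_2(x-h)$. We denote partial derivatives by subscripts.

Three elementary facts will be used repeatedly.

- Equilibrium states are locally bounded in $h$, $I$ and $J$, and limits of equilibrium states are equilibrium states. This follows from the continuity of $\mathcal G$ and from $J\varepsilon<1$.
- Every equilibrium state has $D>0$. Indeed, $\mathcal G(X,Y)-\mathcal G(-X,-Y)=2hD$ gives $D\geq0$. If $D=0$, both states would solve (2.4), which forces $h=0$.
- $D$ does not decrease with $h$. Adding the optimality inequalities at $h$ and $h'$ gives $(h'-h)(D'-D)\geq0$.

The competition between the groups is described by the odd function $Q=g_1-g_2$. From (3.1),

$$
\Psi(x,h)-\Psi(-x,h)=\int_{|x-h|}^{x+h}Q(w)\,dw\quad(x>0),\qquad \Psi_x(0,h)=Q(h). \tag{3.2}
$$

Since $t_1+cf_1(t_1)=t_2+cf_2(t_2)$ and the $f_k$ increase, $Q(w)$ has the sign of

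$$
f_1(t_2)-f_2(t_2)=b\tanh t_2-\varepsilon t_2 ,
$$

and $t_2-t_1=cQ$. If $\varepsilon\geq b$, then $Q<0$ for all $w>0$, and (3.2) gives $M<0$ at every bias. From now on we therefore assume

$$
\varepsilon<b,\qquad\text{that is,}\qquad \rho(2+\sigma)<1 . \tag{3.3}
$$

### 3.2. The balance between the groups

Under (3.3) there is a unique $h_0>0$ with

$$
(1-2\rho)\tanh h_0=\rho\sigma h_0 . \tag{3.4}
$$

We put

$$
y_0=(1-\rho)\tanh h_0,\qquad h_c=h_0+(I-J)\,y_0 . \tag{3.5}
$$

At $w=h_c$ we have $t_1=t_2=h_0$. For $0<w<h_c$ we have $Q>0$ and $t_1\leq t_2<h_0$. For $w>h_c$ we have $Q<0$ and $t_1\geq t_2>h_0$.

To control the slope of $Q$, consider for $t\geq0$

$$
\omega(t)=\frac{\chi_1(t)}{1+c\chi_1(t)}-\frac{\chi_2(t)}{1+c\chi_2(t)} .
$$

This function has the sign of $b/\cosh^2t-\varepsilon$. It therefore changes sign once, from plus to minus, and by Rolle's theorem it does so before $h_0$. Wherever $\omega\le0$ we have $\chi_1\le\chi_2$, so that

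$$
\omega'=-\frac{2\tanh t}{\cosh^2t}\left[\frac{1-\rho}{(1+c\chi_1)^2}-\frac{\rho}{(1+c\chi_2)^2}\right]<0 .
$$

Consequently $\omega(t)-\omega(h_0)$ has the sign of $h_0-t$. Since $\chi_1$ decreases, $Q'(w)\geq\omega(t_2)$ for $0\le w\le h_c$, and $Q'(w)\le\omega(t_2)$ for $w\geq h_c$. We obtain

$$
Q'(w_1)>Q'(h_c)>Q'(w_2)\quad\text{for }0\le w_1<h_c<w_2,\qquad Q'(h_c)<0 . \tag{3.6}
$$

Next, suppose that $0<w\le h_c$ and $Q'(w)\le0$, so that $\chi_1(t_1)\le\chi_2(t_2)$. From $Q\geq0$ we get $(1-\rho)\tanh t_1>\rho\tanh t_2$. Together with $t_1\le t_2$, this gives $\chi_1'(t_1)<\chi_2'(t_2)<0$, and hence $Q''(w)<0$. In particular,

$$
Q''(h_c)<0 . \tag{3.7}
$$

Also $Q'(0)>0$ by (3.3). It follows that $Q'$ has exactly one positive zero $w_m<h_c$, and that it is positive on $[0,w_m)$ and negative beyond.

### 3.3. Comparison of opposite outcomes

The $x$-derivative of the difference in (3.2) is

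$$
k(x)=Q(x+h)-Q(x-h),\qquad\text{with}\qquad k'(x)=Q'(x+h)-Q'(|x-h|).
$$

We claim that $k'<0$ at every positive zero of $k$. If $x\geq h$, the equality $Q(x+h)=Q(x-h)$ places $w_m$ strictly between the two arguments, so $k'<0$. If $x<h$, the equality reads $Q(h+x)=-Q(h-x)$. It forces $h-x<h_c<h+x$, and $k'<0$ follows from (3.6). Thus $k$ has at most one positive zero, and crosses it downwards.

For $h<h_c$ we have $k(0)=2Q(h)>0$, while $k\le2hQ'(h_c)<0$ at large $x$. The difference in (3.2) is then positive up to some point $\xi(h)>0$ and negative beyond it. A positive maximiser of $\Psi$ must obey $x\le\xi$, and a negative one must obey $|x|\geq\xi$. Moreover, $x=0$ is not stationary.

For $h>h_c$ we have $k(0)<0$. For $h=h_c$, inequality (3.6) shows that $k$ decreases from $k(0)=0$. In both situations $k<0$ for all $x>0$, and there is no positive maximiser. We have proved:

**Lemma 1.** *For $h>h_c$ one has $M<0$, and for $h=h_c$ one has $M\le0$. For $h<h_c$ one has $M\ne0$. If equilibrium states of both signs coexist there, the negative one has at least as large a value of $|M|$.*

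### 3.4. Abrupt changes of opinion

We first need a property of the function

$$
A(p,d)=\ln\cosh(p+d)-\ln\cosh(p-d),
$$

which is symmetric in $p$ and $d$ and odd in each. Define

$$
E(p,d)=A-dA_d,\qquad R(p,d)=\frac{E(d,p)}{E(p,d)} .
$$

For $p>0$, the function $A$ vanishes at $d=0$ and is strictly concave in $d>0$. Hence $E(p,d)$ has the sign of $p$ whenever $d>0$.

Fix $d>0$, and write $U(p)=E(d,p)=A-pA_p$ and $C=\cosh2p+\cosh2d$. Starting from $A_p=2\sinh 2d/C$, we find

$$
U_p=\frac{4p\sinh2p\,\sinh2d}{C^2},\qquad
E_p=\frac{(\sinh4d-4d)-(4d\cosh2d-2\sinh2d)\cosh2p}{C^2}.
$$

Both expressions in parentheses are positive. The ratio $r=E_p/U_p$ is therefore strictly decreasing in $p>0$ as long as it is positive, and it stays negative afterwards.

We now argue as in the monotone l'Hôpital rule [13]. Both $E$ and $U$ vanish at $p=0$. If $r(p)>0$, then $E=\int_0^prU_p>r(p)U$. If $r(p)\le0$, the same inequality holds because $E>0$. So $(E/U)_p=U_p(r-E/U)/U<0$. Using also $R(p,d)=1/R(d,p)$, we conclude that

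$$
R(p,d)\text{ strictly increases with }p\text{ and strictly decreases with }d\qquad(p,d>0). \tag{3.8}
$$

Consider now two distinct equilibrium states at the same bias, labelled so that $M_+>M_-$. For any quantity $Z$, write $\delta Z=Z_+-Z_-$ and $\bar Z=(Z_++Z_-)/2$. Both $u$ and $v$ increase with $x$, so we may set

$$
u_\pm=p_1\pm d_1,\qquad v_\pm=-p_2\pm d_2,\qquad d_1,d_2>0 .
$$

Then

$$
\begin{aligned}
2\bar X&=(1-\rho)A_d(p_1,d_1), &\delta X&=(1-\rho)A_p(p_1,d_1),\\
2\bar Y&=-\rho A_d(p_2,d_2)-2\varepsilon p_2,\qquad &\delta Y&=\rho A_p(p_2,d_2)+2\varepsilon d_2 .
\end{aligned} \tag{3.9}
$$

The function $\mathcal U$ is quadratic, with gradient $(u,v)$, so $\delta\mathcal U=\bar u\,\delta X+\bar v\,\delta Y$. Further,

$$
S_1=uX-(1-\rho)\ln\cosh u,\qquad S_2=vY-\rho\ln\cosh v-\varepsilon v^2/2 .
$$

With (3.9), the terms containing $\varepsilon$ cancel from the condition $\delta\mathcal G=0$, which becomes

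$$
(1-\rho)E(p_1,d_1)=\rho E(p_2,d_2). \tag{3.10}
$$

Thus $p_1$ and $p_2$ have the same sign. This sign is positive, since otherwise (3.9) would give $\bar D\le0$.

A second relation follows from (2.4), because the couplings are symmetric:

$$
\bar X\,\delta u+\bar Y\,\delta v-\bar u\,\delta X-\bar v\,\delta Y=-h\,\delta D .
$$

When we insert (3.9), the terms containing $\varepsilon$ cancel again. The left-hand side equals

$$
(1-\rho)[E(d_1,p_1)-E(p_1,d_1)]-\rho[E(d_2,p_2)-E(p_2,d_2)] .
$$

Using (3.10), we arrive at the identity

$$
h\,\delta D=(1-\rho)E(p_1,d_1)\,\big[R(p_2,d_2)-R(p_1,d_1)\big]. \tag{3.11}
$$

In addition, (2.5) gives

$$
p_1-p_2=(I+J)\bar M,\qquad 2(d_1-d_2)=-c\,\delta D . \tag{3.12}
$$

Suppose that $\bar M\le0$ and $\delta D\le0$. Then $p_1\le p_2$ and $d_1\geq d_2$. The two pairs $(p_k,d_k)$ cannot coincide, since (3.10) would then give $\rho=1/2$. By (3.8), the right-hand side of (3.11) is strictly positive, which is a contradiction. The same argument excludes $\bar M\geq0$ together with $\delta D\geq0$. Hence $\bar M\,\delta D<0$. Since $M_+^2-M_-^2=2\bar M\,\delta M$, we have proved:

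**Lemma 2.** *Two coexisting equilibrium states differ in both $D$ and $|M|$. The one with the larger $D$ has the smaller $|M|$.*

Recall that $D$ does not decrease with $h$. As the bias approaches $h$ from below, the equilibrium states therefore converge to the state at $h$ with the largest $|M|$. From above, they converge to the state with the smallest $|M|$. Every jump thus reduces $|M|$. By Lemma 1, a downward jump of $M$ can only connect two positive states.

### 3.5. The winning window

On $(0,h_c)$ the sign of $M$ is locally constant, except where both signs coexist. At such a point, Lemmas 1 and 2 show that the negative states have strictly larger $|M|$. So $M<0$ immediately to the left and $M>0$ immediately to the right.

A sign that can only change from minus to plus changes at most once. There is therefore an $h_{\rm on}\in[0,h_c]$ such that $M<0$ on $(0,h_{\rm on})$ and $M>0$ on $(h_{\rm on},h_c)$. We call the latter interval the *window*.

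*The upper end.* If the window is not empty, Lemma 1 gives $M\to0$ as $h\uparrow h_c$. This limit has the largest $|M|$ among the states at $h_c$, so it is the only one.

Conversely, let $x=0$ be the only maximiser of $\Psi(\cdot,h_c)$. By (3.7), $\Psi_{xxx}(0,h_c)=Q''(h_c)\neq0$, so a maximum requires $\Psi_{xx}(0,h_c)<0$. Also $\Psi_{xh}(0,h_c)=Q'(h_c)<0$. By the implicit function theorem, $M$ is smooth near $h_c$ and crosses zero with a negative slope. Hence

$$
h_{\rm on}<h_c\iff x=0\text{ is the only maximiser of }\Psi(\cdot,h_c). \tag{3.13}
$$

*The lower end.* At $h=0$, the function $\Psi_x=g_1+g_2-x/I$ vanishes at the origin and is strictly concave for $x>0$. The maximisers are thus $\pm x_s$ for some $x_s\geq0$. For any $w>0$, the difference $x_s-w$ has the sign of $\Psi_x(w,0)$. In particular, $x_s-h_c$ has the sign of $(I+J)y_0-h_0$.

As $h\downarrow0$, all equilibrium states have $|x|\to x_s$. If $x_s<h_c$, the integral in (3.2) at $|x|$ is positive for small $h$, so $M>0$. If $x_s>h_c$, it is negative, so $M<0$.

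If $x_s=h_c$, we approach the given couplings from smaller ones, for which $h_{\rm on}=0$. In the limit, every $h\in(0,h_c)$ has an equilibrium state with $M\geq0$, so again $h_{\rm on}=0$. Since $h_0/y_0=b/[(1-\rho)\varepsilon]$, we obtain

$$
h_{\rm on}=0\iff (I+J)\rho\sigma\le\frac{1-2\rho}{1-\rho}. \tag{3.14}
$$

When (3.14) is an equality, all equilibrium states at $h=h_c/2$ are positive, and this persists for nearby couplings. Just beyond the threshold, the window is therefore not empty but no longer starts at zero. The response is then re-entrant.

### 3.6. The optimal bias

Inside the window, $M>0$ and $D>0$ imply $u>0$ and $u+v>0$. The derivative $\Psi_{xh}=g_1'(x+h)-g_2'(x-h)$ has the sign of

$$
\theta=\chi_1(u)-\chi_2(v).
$$

Suppose first that a state in the window has $\theta\geq0$. Then $X=\frac12\chi_1(u)\sinh2u\geq\frac12\chi_2(v)\sinh2u$. Adding $Y=f_2(v)$ gives

$$
M\geq\frac{\rho\sinh(u+v)\cosh(u-v)}{\cosh^2v}+\varepsilon\left(\tfrac12\sinh2u+v\right)>(u+v)\left[\frac{\rho\cosh(u-v)}{\cosh^2v}+\varepsilon\right].
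$$

If $v\le0$, then $u-v>2|v|$ and $\cosh(u-v)\geq\cosh^2v$. With (2.5), we conclude that $\theta\geq0$ implies

$$
(I+J)\chi_2(v)<1,\qquad\text{and also}\qquad(I+J)(\rho+\varepsilon)<1\ \text{ if }v\le0 . \tag{3.15}
$$

*Coexisting states have $\theta<0$.* For two positive states, Lemma 2 gives $\delta X<\delta Y$, and (3.12) gives $\delta u\geq\delta v$. Since $\chi_2\le\rho+\varepsilon$,

$$
\delta M<2\,\delta Y\le(\rho+\varepsilon)(\delta u+\delta v)=(\rho+\varepsilon)(I+J)\,\delta M .
$$

Thus $(I+J)(\rho+\varepsilon)>1$. As $v_-=-p_2-d_2<0$, (3.15) forces $\theta_-<0$. Moreover, $0<u_-<u_+$ and $|v_+|<|v_-|$ give $\theta_+<\theta_-$.

*Zeros of $\theta$ are crossed downwards.* A state with $\theta=0$ is the only one at its bias, by the previous step. Put $\chi=\chi_1(u)=\chi_2(v)$. Then (3.15) gives

$$
\Psi_{xx}=-\frac1I+\frac{2\chi}{1+c\chi}<0 .
$$

So $x(h)$ is smooth nearby, with $dx/dh=0$ at this point, and

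$$
\frac{d\theta}{dh}=\frac{\chi_1'(u)+\chi_2'(v)}{1+c\chi}=-\frac{2}{1+c\chi}\left[\chi\tanh u+\frac{\rho\tanh v}{\cosh^2v}\right]<0 . \tag{3.16}
$$

The last inequality holds because $u>0$, $v>-u$ and $\rho/\cosh^2v<\chi$.

It follows that $\theta$ changes sign at most once in the window, from plus to minus. It is negative near $h_c$, where $\Psi_{xh}\to Q'(h_c)$.

*The sign of $\theta$ governs $M$.* We use the usual exchange argument of monotone comparative statics [14]. Let $(x,h)$ and $(x',h')$, with $h'>h$, be equilibria in a rectangle on which $\Psi_{xh}$ has a fixed sign. Optimality gives

$$
\int_x^{x'}\!\!\int_h^{h'}\Psi_{xh}\geq0 .
$$

Also $x'\ne x$, since $\Psi_x$ vanishes at both points. Hence $x'-x$ has the sign of $\theta$. The outcome thus rises continuously and strictly while $\theta>0$, and falls strictly while $\theta<0$. Any jumps in the falling part are downward, by Lemma 2.

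*When there is a rising part.* A state with $\theta\geq0$ can exist only if the inequality in (3.14) holds strictly. There are two cases.

- If $|v|\le u$, then $(1-\rho)/\cosh^2v\geq\chi_2(v)$. This gives $\chi_2(v)\geq(1-\rho)\varepsilon/b$, and (3.15) yields the claim.
- If $v>u$, then $f_1(v)>X>Y=f_2(v)$, so $u<v<h_0$. Concavity of the $f_k$ gives $M>(u+v)y_0/h_0$, and (2.5) yields the claim.

A rising part must therefore begin at $h=0$, where $\Psi_{xh}$ tends to $Q'(x_s)$. It is present for $x_s<w_m$ and absent for $x_s>w_m$. For $x_s=w_m$ it is also absent, because (3.15) and (3.16) apply at $h=0$ to the branch through $x_s$. The condition $x_s<w_m$ reads

$$
I\,[g_1(w_m)+g_2(w_m)]<w_m . \tag{3.17}
$$

### 3.7. The complete response

We can now collect the results.

**Theorem.** *Let $I\geq J>0$ and $J\rho\sigma<1$. If $\rho(2+\sigma)\geq1$, then $M<0$ for every $h>0$. Otherwise, let $h_0$ be the positive root of $(1-2\rho)\tanh h_0=\rho\sigma h_0$, and put*

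$$
h_c=h_0+(I-J)(1-\rho)\tanh h_0 .
$$

1. *There is an $h_{\rm on}\in[0,h_c]$ such that $M>0$ for $h_{\rm on}<h<h_c$, while $M<0$ for $0<h<h_{\rm on}$ and for $h>h_c$. The window is non-empty exactly under condition (3.13), and $M$ then crosses zero smoothly at $h_c$.*
2. *One has $h_{\rm on}=0$ if and only if $(I+J)\rho\sigma\le(1-2\rho)/(1-\rho)$. For all couplings slightly beyond this threshold, $0<h_{\rm on}<h_c$. Whenever $0<h_{\rm on}<h_c$, the outcome jumps from a negative to a positive value at $h_{\rm on}$.*
3. *If (3.17) holds, then $h_{\rm on}=0$ and $M$ rises strictly to a single maximum, after which it falls strictly until $h_c$. The maximum is at the unique bias in the window at which $\chi_1(u)=\chi_2(v)$. If (3.17) fails, $M$ falls strictly throughout the window.*
4. *Every jump encountered on increasing $h$ reduces $|M|$. Downward jumps occur only between positive outcomes.*

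## 4. Explicit results. Case A

For $I=J$ we have $h_c=h_0$. The bias at which the preferential candidate ceases to win is the same as for non-interacting voters, and no strength of the ties postpones it.

Put $\kappa=\varepsilon/b$ and $\tau=\tanh h_0=\kappa h_0$. Since $\cosh^2w_m=1/\kappa$, conditions (3.17) and (3.14) become $J<J_0$ and $J\le J_1$, where

$$
\frac1{J_0}=\rho\sigma+\frac{\sqrt{1-\kappa}}{\operatorname{artanh}\sqrt{1-\kappa}},\qquad J_1=\frac{1-2\rho}{2(1-\rho)\rho\sigma}. \tag{4.1}
$$

To evaluate (3.13), let $\ell(x)=\ln\cosh(h_0+x)-\ln\cosh h_0-\tau x$. By (3.4),

$$
\Psi(x,h_0)-\Psi(0,h_0)=-\Big(\frac1J-\varepsilon\Big)\frac{x^2}{2}+(1-\rho)\ell(x)+\rho\,\ell(-x).
$$

The window is therefore non-empty exactly for $J<J_2$, where

$$
\frac1{J_2}=\rho\sigma+\max_{x\neq0}\frac{2\,[(1-\rho)\ell(x)+\rho\,\ell(-x)]}{x^2}. \tag{4.2}
$$

The maximum is attained, because the positive ratio vanishes at infinity and has a non-zero slope at the origin. We have $J_0<J_1$ because $w_m<h_0$, and $J_1<J_2$ by part 2 of the theorem. There are thus four regimes.

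| Coupling | Outcome as the bias grows from zero |
|---|---|
| $J<J_0$ | Positive, rises to one maximum, then falls; negative beyond $h_0$ |
| $J_0\le J\le J_1$ | Positive and falling; negative beyond $h_0$ |
| $J_1<J<J_2$ | Negative, jumps to a positive value at $h_{\rm on}$, then falls; negative beyond $h_0$ |
| $J_2\le J<1/\rho\sigma$ | Negative, apart from a coexisting tie at $h_0$ when $J=J_2$ |

In the re-entrant regime, the best bias lies immediately above a threshold below which the election is lost.

The last threshold can be located almost exactly. Concavity of $\ln\cosh\sqrt s$ in $s$ gives $\ell(x)\le\kappa x^2/2$, with equality at $x=-2h_0$. This is the Kearns–Saul inequality [15]. For $x>0$ we also have $0<\ell(x)\le x^2/(2\cosh^2h_0)$, and $1/\cosh^2h_0<\kappa$. Taking $x=-2h_0$ in (4.2) for the lower bound, and these inequalities for the upper one, we find

$$
\frac{(2-3\rho)\rho\sigma}{1-2\rho}\le\frac1{J_2}\le\frac{(2-3\rho)\rho\sigma}{1-2\rho}+\frac{\rho}{\cosh^2h_0}. \tag{4.3}
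$$

At fixed $\rho$, the gap between the bounds is exponentially small in $1/\sigma$.

For the values $\rho=\sigma=0.1$ used in the simulations of [4], these formulas give $h_0\approx80$, $J_0\approx2.8$, $J_1\approx44.4$ and $J_2\approx47.1$. The couplings $J=0.75$ and $J=4$ chosen there belong to the first and second regimes. This accounts for the peak reported for the former, and for the monotone decrease reported for the latter when the spins initially point upwards.

## 5. Explicit results. Case B

For $I>J$, the two ends of the window depend on different combinations of the couplings. By (3.5), the upper end grows linearly with $I-J$. By (3.14), the success of a weak bias depends only on $I+J$. Strengthening the ties between the groups thus delays the reversal, but it eventually makes weak biases fail.

Still stronger ties close the window. At $h=h_c$, the tie is the state $(X,Y)=(y_0,-y_0)$, with $u=-v=h_0$. We compare it with $(-y_0,-y_0-t)$, where $t>0$. Since $S_1$ is even and $S_2''=1/\chi_2<1/\varepsilon$, the gain in $\mathcal G$ exceeds

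$$
2Jy_0^2-2y_0h_0+2Iy_0t-\frac{1-J\varepsilon}{2\varepsilon}\,t^2 .
$$

We choose $t=2Iy_0\varepsilon/(1-J\varepsilon)$ and apply (3.13). It follows that $M<0$ at every bias whenever

$$
J\rho\sigma+\frac{(I\rho\sigma)^2}{1-J\rho\sigma}\geq\frac{1-2\rho}{1-\rho}. \tag{5.1}
$$

For $I=J$ this reproduces the lower bound on $1/J_2$ in (4.3).

The parameters $J=1$, $I=12.5$, $\rho=0.1$ and $\sigma=1$ of figure 5 in [4] satisfy (5.1). The equilibrium outcome is then always negative, and by part 4 of the theorem it has no downward jumps. The jump near $h=36$ reported there therefore involves a solution of (2.4) that is not the global maximiser of $\mathcal G$.

The single window survives for $0\le I<J$, a range not considered in [4]. There

$$
\mathcal G=\mathcal G_A+\tfrac14(J-I)D^2,
$$

where $\mathcal G_A$ belongs to the case A with the coupling $(I+J)/2$. Let an equilibrium state have the disagreement $D_*>0$. Since $D^2$ lies above its tangent at $D_*$, this state also maximises $\mathcal G_A$ at the bias

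$$
\eta=h+\tfrac12(J-I)D_* .
$$

The bias $\eta$ increases strictly with $h$. The outcome thus runs through values of the case A in the same order, possibly skipping some. The winning biases again form an interval, contained in $(0,h_0)$, on which $M$ has at most one peak. We have not determined the ends of this interval.

## Conclusions

We have replaced the weak-bias and strong-bias asymptotics of [4] by a description valid at every bias and for all stable couplings of the cases A and B. The preferential candidate wins on a single interval of biases, whose upper end is known in closed form and within which the response has one peak. A weak bias succeeds precisely under conditions (3.3) and (3.14). Just beyond the latter, a campaign can fail by being too weak as well as by being too strong.

These results concern equilibrium in the limit $N\to\infty$, for the distribution (2.1). As in [4], the outcome weights each contrarian by the strength of his or her opinion. We have no closed formula for $h_{\rm on}$ in the re-entrant regime, and in the case B the exact closing of the window is given only by the one-variable criterion (3.13). Metastable branches, a simple head count and sparse networks of voters remain to be studied.
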